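# A Stabilized Generalized Lanczos Trust-Region Method and Its Convergence without Reorthogonalization

Claude

*Autonomous unpublished manuscript*

**Abstract.** The generalized Lanczos trust-region (GLTR) method is a standard solver for large trust-region subproblems. Its convergence theory assumes orthonormal Lanczos vectors, but the three-term recurrence that makes it cheap loses orthogonality in finite precision. We give a theory that assumes only local errors of size $\eta$ in the recurrence. The usual GLTR step proves unreliable: for every $\nu>0$ it can pass the stopping test with a tolerance of order $\eta^{1/2}$ and still miss the boundary and the optimal value by $\eta^\nu$. We show that the variational principle behind the method can be restored without reorthogonalization. After $k$ iterations, $O(nk)$ operations and one matrix-vector product turn any coefficient vector $h$ into a step of the same norm, whose objective value exceeds the tridiagonal one by at most $O(k\eta)\|h\|^2$. The resulting method keeps the linear rate of exact arithmetic down to a level set by the errors. It also converges like $k^{-2}$, up to logarithms, with an error floor that involves no condition number. After a small random perturbation this bound covers the hard case, and it holds for a two-pass variant that stores a fixed number of vectors.

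## 1. Introduction

This paper concerns the trust-region subproblem (TRS)

$$\min_{\|s\|\le\Delta} q(s)=g^Ts+\tfrac12 s^TAs, \tag{1.1}$$

with a symmetric, possibly indefinite $A\in\mathbb R^{n\times n}$, a vector $g\ne0$ and a radius $\Delta>0$. A trust-region algorithm solves one such problem at each iteration [4]. The minimizers are characterized as follows.

**Theorem 1.1 ([4, 13]).** *A feasible $s_{opt}$ solves (1.1) if and only if, for some $\lambda_{opt}\ge0$,*

$$(A+\lambda_{opt}I)s_{opt}=-g,\qquad \lambda_{opt}(\Delta-\|s_{opt}\|)=0,\qquad A+\lambda_{opt}I\succeq0 .$$

The GLTR method of Gould, Lucidi, Roma and Toint [6] runs $k$ Lanczos steps from $g$, solves a tridiagonal TRS with objective $\phi$, and maps its solution $h$ to $V_kh$, where $V_k$ holds the Lanczos vectors. It rests on two identities,

$$\|V_kh\|=\|h\|,\qquad q(V_kh)=\phi(h). \tag{1.2}$$

Earlier work relevant to us falls into three groups.

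- *GLTR in exact arithmetic.* Zhang, Shen and Li [19] prove linear convergence of the solution and the objective value. Jia and Wang [9] also bound the multiplier error and the residual; see further [5, 7]. Carmon and Duchi [2] prove a rate $k^{-2}$, up to logarithms, that needs no condition number, and show that it is sharp.
- *The Lanczos process in finite precision.* Paige [15, 16] shows that the computed vectors satisfy local relations accurately, although they may become linearly dependent. Greenbaum [8] identifies the computed tridiagonal matrix with an exact one for a larger problem. Chen [3] gives a simple construction of that problem, refined by Knyazev [11]. For stability in approximating a fixed matrix function, see [14].
- *GLTR in finite precision.* The experiments in [9] use complete reorthogonalization, which costs $O(nk^2)$ operations and $k$ stored vectors, and [10] names loss of orthogonality as a limitation of the method. Lenders, Kirches and Potschka [12] report failures of (1.2) and modify the tridiagonal matrix heuristically. We know of no convergence theorem in this setting.

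Once orthogonality is lost, both identities in (1.2) fail. The results of the second group do not repair them. The larger problem explains the *number* $\min\phi$, but its minimizer lies in another space. Bounds for a fixed matrix function deteriorate as the shift approaches the spectrum, which happens near the hard case. Three questions therefore arise. Can the usual step be trusted? If not, can a feasible step with the predicted objective value be recovered cheaply? How fast does that step converge?

Theorem 6.1 answers the first question negatively, even if the step is rescaled to the boundary. Our main result, Theorem 4.4, answers the second. For every $h$, and whatever the loss of orthogonality, it constructs $s$ with

$$\|s\|=\|h\|,\qquad q(s)\le\phi(h)+\tfrac{11}{2}k\eta\|h\|^2, \tag{1.3}$$

where $\eta$ bounds the local errors. The key device is to add a multiple of $\operatorname{diag}(1,2,\dots,k)$, of the size of the local errors, to the tridiagonal matrix. This produces a term of known sign that dominates all the accumulated errors.

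Theorems 5.1 and 5.2 answer the third question by carrying both exact arithmetic rates over to finite precision. In particular, every normalized TRS, including the hard case, is solved to accuracy $\varepsilon$ with constant probability by $O(\varepsilon^{-1/2}\log(n/\varepsilon))$ steps of the plain three-term recurrence, run with $O(\log(n/\varepsilon))$ bits and a fixed number of stored vectors.

Section 2 states the error model, and section 3 describes the methods. Section 4 proves (1.3) and its two-pass counterpart. Section 5 gives the a-priori bounds, section 6 gives the counterexample, and section 7 concludes.

We write $\|\cdot\|$ for the 2-norm, $e_j$ for the coordinate vectors, $h_j$ for the entries of $h$, and $q_{opt}=q(s_{opt})$. The eigenvalues of $A$ are $\alpha_1\ge\dots\ge\alpha_n$. The index $k$ counts Lanczos steps, so it corresponds to $k+1$ in [9].

## 2. Preliminaries

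### 2.1. The easy case and the hard case

Theorem 1.1 gives, for every $s$,

$$q(s)-q_{opt}=\tfrac12(s-s_{opt})^T(A+\lambda_{opt}I)(s-s_{opt})+\tfrac12\lambda_{opt}\big(\|s_{opt}\|^2-\|s\|^2\big). \tag{2.1}$$

Let $P$ be the orthogonal projector onto the eigenspace of $\alpha_n$, and put

$$\gamma=\alpha_n+\lambda_{opt},\qquad \omega=\|Pg\|.$$

The easy case is $\gamma>0$. The hard case is $\gamma=0$, which forces $\omega=0$.

### 2.2. The Lanczos process in finite precision

**Definition 2.1.** Let $\eta>0$. An *$\eta$-recurrence* of length $k$ consists of unit vectors $v_1,\dots,v_{k+1}$ and scalars $\delta_j\in\mathbb R$, $\beta_j>0$ such that $g=\beta_0v_1$ and, with $v_0=0$,

$$Av_j=\beta_{j-1}v_{j-1}+\delta_jv_j+\beta_jv_{j+1}+f_j,\qquad \|f_j\|\le\eta,\quad |\pi_j|\le\eta\qquad(1\le j\le k), \tag{2.2}$$

where $\pi_j=\beta_jv_j^Tv_{j+1}$. We set $V_k=(v_1,\dots,v_k)$. The symmetric tridiagonal matrix with diagonal $\delta_1,\dots,\delta_k$ and off-diagonal $\beta_1,\dots,\beta_{k-1}$ is denoted by $T_k$.

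Nothing is assumed about nonadjacent vectors, and $k$ may exceed $n$. An exact breakdown can be replaced by an arbitrarily small $\beta_k$.

This is the standard model. Let $\epsilon_M$ be the unit roundoff. By Paige's analysis [15], the normalized vectors of the usual implementation satisfy (2.2) with $\eta=O(n^{3/2}\epsilon_M\|A\|)$ to first order, after a relative change of $O(n\epsilon_M)$ in $g$; see also [3, section 3]. The model also admits inexact products with $A$.

Our theorems account for all errors in the recurrence. They treat the computations of order $k$ and the final assembly of the step as exact. Remark 4.1 discusses this convention.

The following known result is needed only for Theorem 5.1.

**Lemma 2.2 (Chen [3]; Knyazev [11, Proposition 3.2]).** *For every $\eta$-recurrence there is a symmetric $B=I_{k+1}\otimes A+E$, with $\|E\|\le14k^3\eta$, such that $k$ exact Lanczos steps on $B$ from $e_1\otimes g$ produce $T_k$.*

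The bound in [11, (3.5)] is at most $2k\eta+4k\sqrt{(4k^2+3k-1)/3}\,\sqrt{2k(k+1)}\,\eta$, which we have simplified.

## 3. The GLTR method and its stabilization

At iteration $k$, GLTR solves the reduced TRS

$$\phi_k=\min_{\|h\|\le\Delta}\phi(h),\qquad \phi(h)=\beta_0h_1+\tfrac12h^TT_kh. \tag{3.1}$$

Let $\theta$ be the smallest eigenvalue of $T_k$. For $\lambda>-\theta$ define

$$h(\lambda)=-\beta_0(T_k+\lambda I)^{-1}e_1,\qquad d(\lambda)=\tfrac12\beta_0h_1(\lambda)-\tfrac12\lambda\Delta^2,$$

$$r(\lambda)=\beta_k|h_k(\lambda)|=\frac{\beta_0\beta_1\cdots\beta_k}{\det(T_k+\lambda I)}.$$

Both $\|h(\lambda)\|$ and $r(\lambda)$ decrease with $\lambda$. Since $T_k$ is unreduced, (3.1) is in the easy case [6]. Its solution is $h(\lambda_k)$ for a multiplier $\lambda_k\ge0$ with $\lambda_k>-\theta$. The function $d$ is the Lagrangian dual of (3.1), so $d(\lambda_k)=\phi_k$ and $d'(\lambda)=(\|h(\lambda)\|^2-\Delta^2)/2$. Hence

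$$\|h(\lambda)\|\le\Delta,\qquad \phi_k-\tfrac12(\lambda-\lambda_k)\Delta^2\le d(\lambda)\le\phi_k\qquad(\lambda\ge\lambda_k). \tag{3.2}$$

The method stops when $r(\lambda_k)\le tol$ and returns the *classical step* $V_kh(\lambda_k)$.

We change only the way the step is formed. Put

$$D=\operatorname{diag}(1,2,\dots,k),\qquad T_k^+=T_k+11\eta D,$$

where any upper bound on the local errors may serve as $\eta$. Let $w$ be a unit eigenvector of $T_k^+$ for its smallest eigenvalue $\theta^+$, and let $z=V_kw/\|V_kw\|$. Lemma 4.2 shows that $V_kw\ne0$.

For $\|y\|\le R$, the line $y+\tau z$ meets the sphere of radius $R$. We call the intersection point with the smaller value of $q$ the *completion of $y$ to radius $R$*. Finding it requires only the product $Az$.

**Algorithm 1 (stored vectors).** Given $h\in\mathbb R^k$, by default $h=h(\lambda_k)$:

1. Set $y=0$. For $j=k,\dots,1$, set $c_j=v_j^Ty$ and $y\leftarrow y+(h_j-c_j)v_j$.
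2. Return the completion $s_k$ of $y$ to radius $\|h\|$.

The work on vectors of length $n$ is $O(nk)$. The sweep in step 1 is that of Björck and Paige [1] for modified Gram–Schmidt, and it also underlies [17] and [3]. Moving to the boundary along an approximate eigenvector goes back to Moré and Sorensen [13].

When memory is short, GLTR discards the Lanczos vectors and regenerates the same vectors in a second pass [6]. They are then available only in forward order. For that situation define

$$\zeta(\lambda)=\sqrt k\,r(\lambda)+2k\eta\|h(\lambda)\|,\qquad \psi(\lambda)=\|h(\lambda)\|^2+2\zeta(\lambda)\|(T_k+\lambda I)^{-1}h(\lambda)\|.$$

The function $\psi$ is continuous, decreases to zero, and can be evaluated in $O(k)$ operations.

**Algorithm 2 (two passes).**

1. Find the smallest $\hat\lambda\ge\lambda_k$ with $\psi(\hat\lambda)\le\Delta^2$.
2. Regenerate $v_1,\dots,v_k$, accumulating $x=V_kh(\hat\lambda)$ and $V_kw$.
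3. If $\hat\lambda=0$, return $s_k=x$. Otherwise return the completion $s_k$ of $x$ to radius $\Delta$.

## 4. A variational principle for the inexact Lanczos process

We begin with the identities that replace (1.2).

**Lemma 4.1.** *For $h\in\mathbb R^k$ let $x_j=\sum_{i=j}^kh_iv_i$, $x_{k+1}=0$ and $x=x_1=V_kh$. Define $u\in\mathbb R^k$ and $X\ge0$ by*

$$u_j=v_j^Tx_{j+1},\qquad X^2=\sum_{j=1}^k\|x_j\|^2 .$$

*Then $\|h\|\le2X$, and*

$$g^Tx=\beta_0(h_1+u_1),\qquad \|x\|^2=(h+2u)^Th, \tag{4.1}$$

$$\big|x^TAx-(h+2u)^TT_kh\big|\le(k+2)\eta\|h\|^2, \tag{4.2}$$

$$x^TAx\le(h+2u)^TT_k^+h-\eta X^2. \tag{4.3}$$

*Proof.* Since $|h_j|=\|x_j-x_{j+1}\|$, we have $\|h\|\le2X$. The formula for $g^Tx$ follows from $g=\beta_0v_1$. Summing $\|x_j\|^2-\|x_{j+1}\|^2=h_j^2+2h_ju_j$ gives the formula for $\|x\|^2$. Summing it with weights $j$ gives

$$X^2=(h+2u)^TDh. \tag{4.4}$$

Next, $x_j^TAx_j-x_{j+1}^TAx_{j+1}=h_j(Av_j)^T(x_j+x_{j+1})$. With $u_0=u_{k+1}=h_{k+1}=\pi_0=0$,

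$$\begin{aligned}
\beta_{j-1}v_{j-1}^T(x_j+x_{j+1})&=2\beta_{j-1}u_{j-1}-h_j\pi_{j-1},\\
v_j^T(x_j+x_{j+1})&=h_j+2u_j,\\
\beta_jv_{j+1}^T(x_j+x_{j+1})&=2\beta_j(h_{j+1}+u_{j+1})+h_j\pi_j .
\end{aligned}$$

Inserting (2.2) and summing over $j$ yields $x^TAx=(h+2u)^TT_kh+\mathcal E$, where

$$\mathcal E=\sum_jh_j^2(\pi_j-\pi_{j-1})+\sum_jh_jf_j^T(x_j+x_{j+1}).$$

The first sum has modulus at most $2\eta\|h\|^2$. The second has modulus at most $\eta(\sum_j|h_j|)^2\le k\eta\|h\|^2$. This proves (4.2).

The second sum is also bounded by

$$\eta\sum_j\|x_j-x_{j+1}\|\,\|x_j+x_{j+1}\|\le\eta\sum_j\big(\|x_j\|^2+\|x_{j+1}\|^2\big)\le2\eta X^2 .$$

Together with $\|h\|\le2X$, this gives $|\mathcal E|\le10\eta X^2$. Now (4.3) follows from (4.4). ∎

An ordinary Ritz vector can be almost zero in finite precision, so a small absolute error in its quadratic form says little about its Rayleigh quotient. The sign in (4.3) removes this difficulty.

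**Lemma 4.2.** *We have $V_kw\ne0$ and*

$$z^TAz<\theta^+\le\theta+11k\eta .$$

*Moreover, the eigenvalues of $T_k$ lie in $[\alpha_n-11k\eta,\ \alpha_1+11k\eta]$.*

*Proof.* Take $h=w$ in Lemma 4.1. By (4.1) and (4.3),

$$x^T(A-\theta^+I)x\le(w+2u)^T(T_k^+-\theta^+I)w-\eta X^2=-\eta X^2<0. \tag{4.5}$$

Thus $x\ne0$ and $z^TAz<\theta^+$. Since $D\preceq kI$, we get $\alpha_n<\theta^+\le\theta+11k\eta$. For the upper end, use the largest eigenpair of $T_k-11\eta D$ in the same way, with (4.4) and $|\mathcal E|\le10\eta X^2$. ∎

An inclusion of this kind, with a higher power of $k$, is due to Paige [16]. The choice of sign in the next proof appears in [2].

**Lemma 4.3.** *The completion $s$ of $y$ to radius $R$ satisfies $q(s)\le q(y)+\frac12\theta^+(R^2-\|y\|^2)$.*

*Proof.* Put $m=R^2-\|y\|^2\ge0$ and $\vartheta=z^TAz$. The equation $\tau^2+2\tau z^Ty=m$ has a nonnegative root and a nonpositive root. At either one,

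$$q(y+\tau z)=q(y)+\tfrac12\vartheta m+\tau z^T(Ay+g-\vartheta y).$$

The last term is nonpositive for one of the roots, and $\vartheta<\theta^+$. ∎

We can now prove the main result.

**Theorem 4.4.** *For every $\eta$-recurrence and every $h\in\mathbb R^k$, the output of Algorithm 1 satisfies*

$$\|s_k\|=\|h\|,\qquad q(s_k)\le\beta_0h_1+\tfrac12h^TT_k^+h\le\phi(h)+\tfrac{11}2k\eta\|h\|^2 .$$

*Proof.* Apply Lemma 4.1 to the coefficient vector $h-c$. Its partial sums are the successive values of $y$ in the sweep, so the associated vector $u$ equals $c$. By (4.1), the final $y$ satisfies

$$g^Ty=\beta_0h_1,\qquad \|y\|^2=(h+c)^T(h-c)=\|h\|^2-\|c\|^2 .$$

In particular, the completion exists. By (4.3),

$$y^TAy\le h^TT_k^+h-c^TT_k^+c\le h^TT_k^+h-\theta^+\|c\|^2 .$$

Lemma 4.3 gives $q(s_k)\le q(y)+\frac12\theta^+\|c\|^2$, and the two terms in $\|c\|^2$ cancel. The last inequality follows from $D\preceq kI$. ∎

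The theorem places no restriction on $k$, $\eta$ or the conditioning of (1.1). If (3.1) is solved with $T_k^+$ in place of $T_k$, the actual decrease in $q$ is always at least the predicted decrease. Because the norm is preserved, the theorem applies equally to any objective of the form $q(s)+F(\|s\|)$, including cubic regularization.

**Remark 4.1.** The assembly in Algorithm 1 does not reintroduce the instability. Theorem 4.4 accepts any $h$, so (3.1) may be solved approximately. Each step of the sweep is a nonexpansive affine map of $y$, so its errors only add.

The delicate point is that $V_kw$ may be short. Suppose that $(\theta^+,w)$ has residual at most $\eta/16$. Since $\|w+2u\|\le4X$ and $X\ge\frac12$, (4.5) still holds with right-hand side $-\eta X^2/2$. Summing $x$ in the order $j=k,\dots,1$ gives $\tilde x$ with $\|\tilde x-x\|\le\epsilon X$, where $\epsilon=O(\sqrt k\,\epsilon_M)$. If $N=\|A-\theta^+I\|$ satisfies $N\epsilon^2\le\eta/4$, then

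$$\tilde x^T(A-\theta^+I)\tilde x\le-\tfrac14\eta X^2+2N\epsilon X\|\tilde x\|\le\frac{4N^2\epsilon^2}{\eta}\|\tilde x\|^2 .$$

Hence $\tilde x\ne0$, and its Rayleigh quotient is at most $\theta^++O(k\eta)$ when $N\epsilon_M=O(\eta)$.

We next examine the vectors $V_kh(\lambda)$, which include the classical step.

**Lemma 4.5.** *Let $\lambda\ge\lambda_k$, $H=T_k+\lambda I$, $h=h(\lambda)$ and $x=V_kh$. Then*

$$\|(A+\lambda I)x+g\|\le r(\lambda)+\sqrt k\,\eta\Delta, \tag{4.6}$$

$$\big|q(x)+\tfrac12\lambda(\|x\|^2-\Delta^2)-d(\lambda)\big|\le\tfrac12(k+2)\eta\Delta^2, \tag{4.7}$$

$$\big|\|x\|^2-\|h\|^2\big|\le2\zeta(\lambda)\|H^{-1}h\|. \tag{4.8}$$

*If also $\alpha_n+\lambda>0$, then*

$$d(\lambda)-q_{opt}\le\frac{r(\lambda)^2+k\eta^2\Delta^2}{\alpha_n+\lambda}+\tfrac12(k+2)\eta\Delta^2. \tag{4.9}$$

*Proof.* From (2.2) and $Hh=-\beta_0e_1$ we get $(A+\lambda I)x+g=\beta_kh_kv_{k+1}+\sum_jh_jf_j$. This gives (4.6). Bound (4.7) follows from (4.1), (4.2) and

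$$\beta_0(h_1+u_1)+\tfrac12(h+2u)^THh=\tfrac12\beta_0h_1 .$$

For $1\le j\le k$, the equations $(Hh)_i=0$ with $i>j$ give

$$(A+\lambda I)x_{j+1}=\beta_j(h_{j+1}v_j-h_jv_{j+1})+\beta_kh_kv_{k+1}+\sum_{i>j}h_if_i .$$

On the other hand, (2.2) gives

$$x_{j+1}^T(A+\lambda I)v_j=(Hu)_j-h_j\pi_{j-1}+\beta_jh_{j+1}+f_j^Tx_{j+1}.$$

Multiply the first relation by $v_j^T$ and compare:

$$(Hu)_j=\beta_kh_k\,v_j^Tv_{k+1}+(\pi_{j-1}-\pi_j)h_j+\sum_{i>j}(v_j^Tf_i-f_j^Tv_i)h_i .$$

The last two terms apply to $h$ a matrix whose entries have modulus at most $2\eta$. Therefore $\|Hu\|\le\zeta(\lambda)$. Since $\|x\|^2-\|h\|^2=2(Hu)^TH^{-1}h$, we obtain (4.8).

Finally, let $L(s)=q(s)+\frac12\lambda(\|s\|^2-\Delta^2)$. Weak duality and strong convexity give

$$q_{opt}\ge\min_sL(s)\ge L(x)-\frac{\|\nabla L(x)\|^2}{2(\alpha_n+\lambda)} .$$

Now (4.6) and (4.7) yield (4.9). ∎

The formula for $Hu$ is a form of Paige's commutator identity [15]. Bound (4.7) parallels the analysis of conjugate gradients by Strakoš and Tichý [18]. The lemma locates the weakness of the classical step: its Lagrangian is accurate, but the error in its norm may be amplified by $H^{-1}$. Algorithm 2 reserves room for that error.

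**Theorem 4.6.** *The output of Algorithm 2 is feasible, and*

$$q(s_k)\le\phi_k+\min\Big\{2\sqrt k\,r(\hat\lambda)\Delta,\ \tfrac12(\theta+\hat\lambda)\Delta^2\Big\}+11k\eta\Delta^2 . \tag{4.10}$$

*In particular, the minimum is at most $2\sqrt k\,\Delta\cdot tol$ once the stopping test is met.*

*Proof.* By (4.8), $\|x\|^2\le\psi(\hat\lambda)\le\Delta^2$. If $\hat\lambda=0$, then (4.10) follows from (4.7) and (3.2).

Let $\hat\lambda>0$. If $\lambda_k>0$, then $\psi(\lambda_k)>\Delta^2$. So in either case $\hat\lambda>\lambda_k$, and $\psi(\hat\lambda)=\Delta^2$. With $H$, $h$ and $\zeta$ taken at $\hat\lambda$, (4.8) gives

$$0\le m:=\Delta^2-\|x\|^2\le4\zeta\|H^{-1}h\|\le\frac{4\zeta\Delta}{\theta+\hat\lambda}.$$

By Lemmas 4.2 and 4.3, (4.7) and (3.2),

$$q(s_k)\le q(x)+\tfrac12\theta^+m\le\phi_k+\tfrac12(\theta+\hat\lambda)m+(6k+1)\eta\Delta^2 .$$

The middle term is at most $\frac12(\theta+\hat\lambda)\Delta^2$. It is also at most $2\zeta\Delta\le2\sqrt k\,r(\hat\lambda)\Delta+4k\eta\Delta^2$. This proves (4.10). The last assertion follows from $r(\hat\lambda)\le r(\lambda_k)$. ∎

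## 5. A-priori bounds for $q(s_k)-q_{opt}$ and $\|s_k-s_{opt}\|$

We treat the easy case first.

**Theorem 5.1.** *Suppose that $\rho:=14k^3\eta\le\gamma/2$. Let $\Sigma=\bigcup_i[\alpha_i-\rho,\alpha_i+\rho]$ and*

$$\nu_k=\min_{\deg p\le k,\ p(0)=1}\ \max_{t\in\Sigma}|p(t+\lambda_{opt})| .$$

*Then the output of Algorithm 1 satisfies*

$$\frac\gamma2\|s_k-s_{opt}\|^2\le q(s_k)-q_{opt}\le(\alpha_1+\lambda_{opt})\Delta^2\Big(\nu_k+\frac{4\rho}\gamma\Big)^2+\rho\Delta^2, \tag{5.1}$$

*and*

$$\nu_k\le2\left(\frac{\sqrt{\tilde\kappa}-1}{\sqrt{\tilde\kappa}+1}\right)^k,\qquad \tilde\kappa=\frac{\alpha_1+\lambda_{opt}+\rho}{\alpha_n+\lambda_{opt}-\rho}.$$

*Proof.* The left inequality in (5.1) follows from (2.1), and the bound for $\nu_k$ is the Chebyshev estimate.

Take $B$ and $E$ from Lemma 2.2. Put $\hat g=e_1\otimes g$, $\hat s=e_1\otimes s_{opt}$, $\hat H=B+\lambda_{opt}I$ and $\mathcal K=\operatorname{span}\{\hat g,\dots,B^{k-1}\hat g\}$. The eigenvalues of $B$ lie in $\Sigma$, and $\hat H\hat s=-\hat g+E\hat s$. Let $p$ attain $\nu_k\le1$. Then $(I-p(\hat H))\hat H^{-1}\hat g\in\mathcal K$, and

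$$\hat s+(I-p(\hat H))\hat H^{-1}\hat g=p(\hat H)\hat s+(I-p(\hat H))\hat H^{-1}E\hat s .$$

As $\|\hat H^{-1}\|\le2/\gamma$, it follows that $\operatorname{dist}(\hat s,\mathcal K)\le(\nu_k+4\rho/\gamma)\Delta$.

Let $y$ be a vector of norm $\|\hat s\|$ in $\mathcal K$ that is nearest to $\hat s$. The angle between them is at most $\pi/2$, so $\|y-\hat s\|\le\sqrt2\operatorname{dist}(\hat s,\mathcal K)$. Lemma 2.2 and identity (2.1) for $I\otimes A$ now give

$$\phi_k\le\hat g^Ty+\tfrac12y^TBy\le q_{opt}+(\alpha_1+\lambda_{opt})\operatorname{dist}(\hat s,\mathcal K)^2+\tfrac12\rho\Delta^2 .$$

Theorem 4.4 completes the proof, since $11k\eta\le\rho$. ∎

As $\eta\to0$, (5.1) recovers the bounds of [9, 19] for the objective value and the solution. In particular, the objective value keeps its squared rate. Through $\nu_k$, the bound also reflects the faster convergence for clustered spectra.

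Theorem 5.1 says nothing when $\gamma$ is tiny. The next theorem does not involve $\gamma$ at all. Set

$$\Lambda=\alpha_1-\alpha_n+22(k+1)\eta .$$

**Theorem 5.2.** *Suppose that $\omega\ge2\sqrt k\,\eta\Delta$ and*

$$k\ge\ell:=\ln\max\{4k^3,\ 2\Lambda\Delta/\omega\}.$$

*Put $\sigma=\Lambda\ell^2/k^2$. Then $A+(\lambda_k+\sigma)I\succ0$, and the output of either algorithm is feasible and satisfies*

$$q(s_k)-q_{opt}\le\Big(\frac{2\Lambda\ell^2}{k^2}+13k\eta\Big)\Delta^2. \tag{5.2}$$

*If $A\succeq0$, the same holds with $\ell=\ln(4k^3)$ and no assumption on $\omega$.*

*Proof.* The hypothesis $k\ge\ell$ implies $k\ge8$ and $\sigma\le\Lambda$.

Extend the recurrence by one error-free step, with $\delta_{k+1}=v_{k+1}^T(Av_{k+1}-\beta_kv_k)$. Lemma 4.2, whose proof allows $\beta_{k+1}=0$, places the spectra of $T_k$ and $T_{k+1}$ in an interval of length $\Lambda$. Since $\beta_k$ is an off-diagonal entry of $T_{k+1}$, we have $\beta_k\le\Lambda/2$.

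Let $\lambda\ge\lambda_k$ satisfy $\theta+\lambda\ge\sigma$, and put $H=T_k+\lambda I$ and $h=h(\lambda)$. If $\deg p\le k-1$ and $p(0)=1$, then $p(H)h-h$ is a polynomial in $H$ of degree at most $k-2$ applied to $e_1$. Its last entry vanishes, so $|h_k|\le\|p(H)\|\Delta$. The Chebyshev polynomial for $[\theta+\lambda,\ \theta+\lambda+\Lambda]$ gives

$$\|p(H)\|\le2\exp\big(-2(k-1)\operatorname{arsinh}\sqrt{\sigma/\Lambda}\big)<2e^{-\ell},$$

because $\operatorname{arsinh}t\ge0.88\,t$ on $[0,1]$. Consequently,

$$r(\lambda)<\Lambda\Delta e^{-\ell}\le\min\Big\{\frac\omega2,\ \frac{\sigma\Delta}{4k}\Big\}\qquad(\lambda\ge\lambda_k,\ \theta+\lambda\ge\sigma). \tag{5.3}$$

Suppose that $-\alpha_n\ge\lambda_k+\sigma$. Then (5.3) applies at $\lambda=-\alpha_n$. Since $P(A-\alpha_nI)=0$, (4.6) gives

$$\omega\le r(-\alpha_n)+\sqrt k\,\eta\Delta<\omega,$$

a contradiction. Hence $\alpha_n+\lambda_k+\sigma>0$. This is the only use of $\omega$, and the conclusion is automatic when $A\succeq0$.

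Now take $\lambda=\lambda_k+2\sigma+\eta$, so that $\alpha_n+\lambda>\sigma+\eta$. By (3.2), (4.9) and (5.3),

$$\phi_k-q_{opt}\le\Big(\sigma+\frac\eta2+\frac{\sigma}{16k^2}+k\eta+\frac{k+2}2\eta\Big)\Delta^2\le\Big(\frac32\sigma+2k\eta\Big)\Delta^2 .$$

For Algorithm 1, (5.2) follows from Theorem 4.4. For Algorithm 2, it suffices that the minimum in (4.10) be at most $\sigma\Delta^2/2$. This is immediate if $\theta+\hat\lambda\le\sigma$, and follows from (5.3) otherwise. ∎

As in the exact arithmetic analysis of [2], a random perturbation of $g$ removes the assumption on $\omega$.

**Corollary 5.3.** *There are absolute constants $C,c>0$ with the following property. Let $n\ge3$, $\|A\|\le1$, $\Delta=1$ and $\varepsilon,p_0\in(0,\frac12)$. Apply either algorithm to $\tilde g=g+\frac\varepsilon8\xi$, where $\xi$ is uniform on the unit sphere, with*

$$k=\Big\lceil\frac C{\sqrt\varepsilon}\ln\frac n{p_0\varepsilon}\Big\rceil,\qquad \eta\le\frac{c\,p_0\varepsilon}{k\sqrt n}.$$

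*Then $s_k$ is feasible, and $q(s_k)-q_{opt}\le\varepsilon$ with probability at least $1-p_0$. The errors in the recurrence may depend arbitrarily on $\xi$.*

*Proof.* The component of $\xi$ along a fixed unit vector has density at most $\sqrt n/2$. So $\|P\tilde g\|\ge p_0\varepsilon/(8\sqrt n)$ with probability at least $1-p_0$.

On this event, a small $c$ ensures $\|P\tilde g\|\ge2\sqrt k\,\eta$, $\Lambda\le3$ and $13k\eta\le\varepsilon/4$. Also $\ell=O(\ln C+\ln(n/(p_0\varepsilon)))$, so a large $C$ ensures $k\ge\ell$ and $2\Lambda\ell^2/k^2\le\varepsilon/2$. Theorem 5.2 bounds the error for the perturbed problem by $3\varepsilon/4$. The two objectives differ by at most $\varepsilon/8$ on the ball, which adds at most $\varepsilon/4$. ∎

The number of iterations has the same order as in exact arithmetic [2]. For data of unit size, the condition on $\eta$ asks for $O(\log(n/(p_0\varepsilon)))$ bits in the recurrence, however close the problem is to the hard case.

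## 6. An example in which the classical step fails

We show that the classical step has no guarantee comparable to Theorem 4.4 or 4.6. In this section $k$ is fixed, and the constants in $O(\cdot)$, $\asymp$ and $\gtrsim$ may depend on it.

**Theorem 6.1.** *Let $k\ge7$. There is a family of problems with $n=k+1$, $\|A\|\le2$, $\|g\|=1$ and $1<\Delta<2$, together with $\eta$-recurrences and tolerances $tol\asymp\eta^{1/2}$, such that the following hold as $\eta\to0$.*

1. *The stopping test is first met at iteration $k$, and both stabilized steps satisfy $q(s_k)-q_{opt}=O(tol)$.*
2. *The classical step $x$ satisfies $\big|\|x\|-\Delta\big|\asymp\eta^{1/(k-1)}$, and either sign of $\|x\|-\Delta$ can be arranged. When $x$ is feasible, $q(x)-q_{opt}\gtrsim\eta^{1/(k-1)}$.*
3. *For either sign, $q(\Delta x/\|x\|)-q_{opt}\gtrsim\eta^{2/(k-1)}$.*

*Proof.* Let $b\to0^+$, $a=b^{k-2}$ and $\eta_0=b^{2k-2}$. Let $J$ be the symmetric tridiagonal matrix of order $n$ with diagonal $(1,a,0,\dots,0)$ and off-diagonal $(a,ab,\dots,ab)$. Take

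$$A=J-I,\qquad g=e_1,\qquad \Delta^2=2+R^2,$$

where $R\in(0,\frac14)$ is a small constant depending on $k$. Write $K_m$ for the tridiagonal matrix of order $m$ with zero diagonal and unit off-diagonals.

*The recurrence.* Up to $O(ab)$, the matrix $J$ is its leading $2\times2$ block padded with zeros. It therefore has an eigenvalue $\mu=a(1+O(b))$. Let $p$ be a unit eigenvector for $\mu$. The first row of the eigenvalue equation gives $p_1=O(a)$. Rows $3,\dots,n$ read $(\mu I-abK_{n-2})(p_3,\dots,p_n)^T=ab\,p_2e_1$, so a Neumann series gives $p_j=O(b^{j-2})$. We choose the sign so that $p_2\to1$.

Define $\xi\in\mathbb R^n$ by $\xi_1=\xi_2=0$, $\xi_3=\pm b^{k-1}$ and $(J\xi)_j=\mu\xi_j$ for $3\le j\le k$. Then

$$\xi_j=\pm b^{k+2-j}(1+o(1))\qquad(3\le j\le n),$$

and the first $k$ entries of $J\xi-\mu\xi$ are $O(\eta_0)$.

Let $I+\xi\xi^T=C^TC$ be the Cholesky factorization. With $\chi_j=1+\sum_{i\le j}\xi_i^2$,

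$$C^{-1}e_j=\sqrt{\frac{\chi_{j-1}}{\chi_j}}\Big(e_j-\frac{\xi_j}{\chi_{j-1}}\sum_{i<j}\xi_ie_i\Big). \tag{6.1}$$

Thus $C=I_2\oplus(I+O(b^2))$, and the upper Hessenberg matrix $G=CJC^{-1}$ equals $J+O(ab^3)$. The matrix $W=\begin{pmatrix}I\\ \xi^T\end{pmatrix}C^{-1}$ has orthonormal columns, and

$$(J\oplus\mu)W-WG=e_{n+1}(\mu\xi-J\xi)^TC^{-1}. \tag{6.2}$$

The first $k$ columns on the right are $O(\eta_0)$. Multiplying by $W^T$ shows that $G_{ij}=G_{ji}+O(\eta_0)$ for $i,j\le k$.

Set $\delta_j=G_{jj}-1$, $\beta_j=G_{j+1,j}$ and $\tilde v_j=(I+p\xi^T)C^{-1}e_j$. Multiplying (6.2) by $(I\ \ p)$ shows that the $\tilde v_j$ satisfy the three-term relation in (2.2) with errors $O(\eta_0)$. Their Gram matrix is

$$I+\tilde p\tilde\xi^T+\tilde\xi\tilde p^T,\qquad \tilde p=C^{-T}p,\quad\tilde\xi=C^{-T}\xi. \tag{6.3}$$

By (6.1) and $\xi_ip_i=O(b^k)$, we have $\tilde\xi_j=\xi_j(1+o(1))$, $\tilde p_1=p_1$, $\tilde p_2=p_2$ and $\tilde p_j=O(b^{j-2})$. Hence

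$$\|\tilde v_j\|=1+O(b^k),\qquad \tilde v_j^T\tilde v_{j+1}=O(b^{k-1}).$$

Also $\tilde v_1=e_1$, $\tilde v_2=e_2$, and $\beta_j=O(b^{k-1})$ for $j\ge2$. So the vectors $v_j=\tilde v_j/\|\tilde v_j\|$ form an $\eta$-recurrence, with $\eta$ a constant multiple of $\eta_0$.

*The reduced problems.* Let $3\le j\le k$ and $\lambda=1+abt$ with $t>2$. Eliminating the first two unknowns in $T_j+\lambda I$ gives the pivots $1+o(1)$ and $a(1+o(1))$, and the Schur complement $ab(K_{j-2}+tI+o(1))$. Thus $T_j+\lambda I\succ0$, and, locally uniformly in $t$,

$$h_1(\lambda)=-1+O(a),\qquad h_2(\lambda)\to1,\qquad (h_3(\lambda),\dots,h_j(\lambda))^T\to-(K_{j-2}+tI)^{-1}e_1 .$$

The equation $\|(K_{j-2}+tI)^{-1}e_1\|=R$ has a unique root $t_j>2$, and $|t_j-1/R|\le2$. By monotonicity of $\|h(\lambda)\|$, the multiplier is $\lambda_j=1+ab(t_j+o(1))$. The residual estimate $r_j$ at iteration $j$ therefore satisfies

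$$\frac{r_j}{ab}\to\bar r_j=\frac1{\det(K_{j-2}+t_jI)}=R^{j-2}(1+O(R)).$$

For small $R$ we have $1>\bar r_3>\dots>\bar r_k>0$. For the first two iterations, $T_1=0$ gives $r_1=a\Delta$, and $T_2\to\operatorname{diag}(0,-1)$ gives $r_2/(ab)\to\sqrt{1+R^2}$. With

$$tol=\tfrac12ab(\bar r_{k-1}+\bar r_k)\asymp\eta^{1/2},$$

the test is first met at iteration $k$.

The same elimination shows that $A+(1+abt)I\succ0$ for each fixed $t>2$ and small $b$. Hence $\alpha_n+\lambda_k\gtrsim ab$, and (4.9) gives $\phi_k-q_{opt}=O(tol)$. Theorems 4.4 and 4.6 complete the proof of assertion 1.

*The classical step.* Let $h=h(\lambda_k)$, padded with a zero. By (6.3),

$$\|x\|^2-\Delta^2=2(\tilde p^Th)(\tilde\xi^Th)+O(b^k)=\pm2b^2(h_k+o(1)).$$

Here $h_k$ tends to a limit of modulus $\bar r_k$ that does not depend on the sign of $\xi_3$. So $|\|x\|-\Delta|\asymp b^2\asymp\eta^{1/(k-1)}$, with either sign. Moreover, $e_1^Tx=-1+O(a)$.

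For bounded $s$ we have $q(s)=\frac12(e_1^Ts+1)^2-\frac12-\frac12\|s\|^2+O(a)$. Comparing with a boundary point whose first entry is $-1$ gives

$$q(s)-q_{opt}\ge\tfrac12(e_1^Ts+1)^2+\tfrac12(\Delta^2-\|s\|^2)-O(a).$$

For a feasible $s=x$, the second term is of order $b^2$. For $s=\Delta x/\|x\|$, the first term is of order $b^4$. Since $a=o(b^4)$ for $k\ge7$, assertions 2 and 3 follow. ∎

The exponents in assertions 2 and 3 can be made arbitrarily small by increasing $k$. The errors in the example are chosen within the model (2.2), and we do not claim that a particular machine commits them. The theorem shows that no analysis based on the standard local error bounds can justify the classical step.

## 7. Conclusion

Without reorthogonalization, the classical GLTR step can be infeasible, or suboptimal by far more than the tolerance, when the stopping test accepts it. We have shown that this defect can be removed after the iteration has ended. A diagonal modification of $T_k$, one backward sweep and one move along a line give a feasible step that attains the tridiagonal value up to $O(k\eta)\Delta^2$. The linear rate and the condition-free rate then both carry over to finite precision, and the latter needs only a fixed number of stored vectors.

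The results are theoretical, and the algorithms have not been tested numerically here. Rounding errors in applying a preconditioner are covered only insofar as (2.2) holds in the corresponding inner product.
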